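\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}
\title{Phenomenological Renormalization to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a generalized crossing method whose systematic deviation from the
critical point decreases faster than every power of the lattice size $L$.
It uses a single observable and needs neither high moments nor the value of any
exponent. This is proved for any model that obeys the usual finite-size scaling
form. For Ising, Potts and percolation models it is proved with no scaling
hypothesis away from the critical point: an asymptotic expansion of the second
moment at the critical point suffices, together with two power bounds that are
known in the Ising case. For strips of the 2D Ising model no hypothesis is needed,
and the deviation is at most $L^{-\frac13\sqrt{\log_2L}}$ for large $L$.
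\end{abstract}
\maketitle

Phenomenological renormalization \cite{PRG} locates a critical coupling $K_c$ by
comparing a dimensionless quantity on lattices of different sizes. In Monte Carlo
work this is usually $U_L=\langle M^4\rangle_L/\langle M^2\rangle_L^2$, with $M$
the order parameter. The standard analysis starts from the expansion \cite{WEGNER}
\be
U_L\sim f_0(tL^{1/\nu})+L^{-\omega_1}f_1(tL^{1/\nu})
+L^{-\omega_2}f_2(tL^{1/\nu})+\cdots ,\qquad t=K-K_c .
\label{fss}
\ee
As usual, we read it as an asymptotic series with
$0<\omega_1<\omega_2<\cdots\to\infty$ which may be differentiated once in $t$,
and we suppose $f_0'(0)\ne0$. The curves $U_L$ and $U_{L/2}$ then cross at a
coupling $K_\times$ with
\be
K_\times-K_c=O(L^{-1/\nu-\omega_1}).
\label{drift}
\ee

Itakura \cite{ITAKURA} cancelled the leading term of this deviation with a tuned
combination of the fourth and sixth moments. Each further order costs one more
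moment, and a noisier one. Later work removes the leading correction by tuning the
Hamiltonian \cite{IMPROVED}, or includes several corrections in a fit
\cite{FITS}. The homogeneity condition of Roncaglia {\it et al.} \cite{RCD}
reaches $L^{-2/\nu-\omega_1}$ in favorable cases; its authors point out that
iterating it would require unknown exponents. For planar models, critical
polynomials \cite{JS} are exact on solvable lattices and are observed to converge
as a high power on others. Solvable cases apart, all convergence rates at
continuous transitions that we know of are fixed powers of $L$ at best.

We present a method that removes all powers at once. The key idea is that
corrections to scaling decay with the size, whereas a deviation from $K_c$ grows.
We therefore look for the coupling at which the data best satisfy a {\it stable}
linear recurrence in $\log L$. Annihilating unknown exponentials by a recurrence
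is the classical device of Prony and Shanks \cite{PRONY}, and related
extrapolations and multi-power fits are well known in finite-size scaling
\cite{EXTRAP}. What is new here is the estimator of $K_c$ and the proof that a
fit with an unbounded number of free exponents cannot select a wrong coupling.

Let $L=2^N$ be the largest size, let $k=\lfloor\sqrt N\rfloor$, and let $u_n(K)$
be the chosen observable at size $2^n$, $k\le n\le N$. A {\it filter} is a
polynomial
\be
P(z)=\prod_{i=1}^k(1-r_iz)=\sum_{j=0}^kp_jz^j,\qquad r_i\in\mathbb C,\quad |r_i|\le1 ,
\ee
acting on sequences by $(Pu)_n=\sum_jp_ju_{n-j}$. Note that $\sum_j|p_j|\le2^k$
and that $r_i=0$ is allowed. For example, with $P=1-z$ the equation $(Pu)_N=0$ is
the ordinary crossing condition, and $(1-z)(1-2^{-\omega_1}z)$ also removes the
leading correction. Removing the term $t\,2^{n/\nu}$ would need $r_i=2^{1/\nu}$,
which is forbidden.

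Let $J$ be a closed preliminary interval containing $K_c$; we show below how to
find one. Suppose that the measured curves $\tilde u_n(K)$ are continuous and
differ from $u_n(K)$ by at most a known $\varepsilon\ge0$ on $J$. The method is as
follows. {\it Among all $K\in J$, filters $P$ and numbers $\Omega\in[0,N]$ such that
\be
|(P\tilde u(K))_n|\le2^{-n\Omega}+2^k\varepsilon\qquad(2k\le n\le N),
\label{method}
\ee
take a triple with the largest $\Omega$, and call its coupling $\hat K$.}
The admissible triples form a compact set, so the maximum is attained. If the set
is empty, take any point of $J$. The systematic deviation is $|\hat K-K_c|$ for
exact data, $\varepsilon=0$.

For the analysis, let $\Omega_L$ be the largest $\Omega\in[0,N]$ for which some
filter $P_c$ satisfies
\be
|(P_cu(K_c))_n|\le2^{-n\Omega}\qquad(2k\le n\le N).
\label{OmegaL}
\ee
Statements involving $\Omega_L$ are meant for those $L$ for which it exists. We
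call the observable {\it expandable} if for every $\Omega>0$ there is a finite
sum such that
\be
u_n(K_c)=\sum_i\pi_i(n)\,2^{-n\alpha_i}+O(2^{-n\Omega}),
\qquad {\rm Re}\,\alpha_i\ge0 ,
\label{expand}
\ee
with polynomials $\pi_i$. This concerns the critical point only, and it allows
logarithmic factors and complex exponents. The polynomial
$P_c=\prod_i(1-2^{-\alpha_i}z)^{1+\deg\pi_i}$ annihilates the sum. Its degree is
fixed, so it is a filter for large $L$, and $|(P_cu(K_c))_n|\le C2^{-n\Omega}$.
Since $n\ge2k$ in (\ref{OmegaL}), this gives $\Omega_L\ge\Omega-O(1/k)$. Hence
{\it $\Omega_L\to\infty$ for every expandable observable.} Here and below, $C$
and $c$ are positive constants independent of $L$.

The main difficulty is that the $k$ free numbers $r_i$ might produce an equally
good fit at a wrong coupling. The following inequality controls this. Put
$\delta_n=u_n(\hat K)-u_n(K_c)$. {\it For every integer $m$ with $2k\le m\le N-k$,}
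\be
|\delta_N|\le A\Big(\max_{|n-m|\le k}|\delta_n|+2^{-m\Omega_L}+2\varepsilon\Big),
\qquad A=(2N+2)^{2k}.
\label{key}
\ee

To prove it, note that $(K_c,P_c,\Omega_L)$ satisfies (\ref{method}). The optimal
triple $(\hat K,P,\Omega)$ therefore has $\Omega\ge\Omega_L$, and the exact data
at $\hat K$ obey
\[
|(Pu(\hat K))_n|\le2^{-n\Omega_L}+2^{k+1}\varepsilon\qquad(2k\le n\le N).
\]
The filters $P$ and $P_c$ may be quite different, but their product $Q=PP_c$
nearly annihilates both sequences. Set $\bar\delta_n=\delta_n$ for $n\ge m-k$ and
$\bar\delta_n=0$ for $n<m-k$, and let $w=Q\bar\delta$. For $m+k\le n\le N$ the
truncation has no effect, and
\[
|w_n|=\big|(P_cPu(\hat K))_n-(PP_cu(K_c))_n\big|
\le2^k\big(2\cdot2^{-m\Omega_L}+2^{k+1}\varepsilon\big)
\le4^k\big(2^{-m\Omega_L}+2\varepsilon\big).
\]
For $m-k\le n<m+k$ we have $|w_n|\le4^k\max_{|i-m|\le k}|\delta_i|$, and $w_n=0$
for $n<m-k$. Now write $1/Q(z)=\sum_jh_jz^j$. This is a product of $2k$ geometric
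series with ratios of modulus at most one, so $\sum_{j\le N}|h_j|\le(N+1)^{2k}$.
Since $\delta_N=\sum_{j\le N}h_jw_{N-j}$, inequality (\ref{key}) follows.

Two features of (\ref{key}) will be used. First, $\log A=O(N^{1/2}\log N)$, so $A$
grows more slowly than any power of $L$. Second, $m$ does not appear in the
method, so it may be chosen using quantities that the user does not know.

{\bf Result 1.} {\it Suppose that there are $\nu,x_0,c_1,c_2>0$ such that, for
large $\ell=2^n$,
\be
c_1\ell^{1/\nu}\le|du_n/dK|\le c_2\ell^{1/\nu}\qquad
\mbox{when }|t|\le x_0\ell^{-1/\nu},
\label{slope}
\ee
and that $J$ lies in the window $|t|\le x_0L^{-1/\nu}$. Then, for large $L$,
\be
|\hat K-K_c|\le\frac{2A}{c_1}\,L^{-1/\nu}
\Big(L^{-(1-N^{-1/4})\Omega_L}+2\varepsilon\Big).
\label{res1}
\ee
If the observable is expandable, the systematic deviation is $O(L^{-p})$ for
every $p$.}

Indeed, put $\tau=|\hat K-K_c|$ and $m=N-\lfloor N^{3/4}\rfloor$. By (\ref{slope})
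and the mean value theorem, (\ref{key}) gives
\[
c_1L^{1/\nu}\tau\le
A\big(c_22^{(m+k)/\nu}\tau+2^{-m\Omega_L}+2\varepsilon\big).
\]
Since $A\,2^{-(N-m-k)/\nu}\to0$, the first term on the right is eventually at most
half of the left side. This proves (\ref{res1}).

The scaling form (\ref{fss}) implies both (\ref{expand}) and (\ref{slope}) for
$u_n=U_{2^n}$. For $J$ one can take the interval with center $K_\times$ and
half-width $1/(N|U_L'(K_\times)|)$. This half-width is of order $L^{-1/\nu}/N$,
so for large $L$ the interval contains $K_c$ by (\ref{drift}) and lies in the
window. Thus, in the setting of Ref.~\cite{ITAKURA}, the ratio $U_L$ alone is
enough to remove every order. The statistical error $L^{-1/\nu}\varepsilon$ of an
ordinary crossing is enlarged by at most a factor $L^{o(1)}$.

For ferromagnets the scaling hypothesis (\ref{slope}) can be dropped, and the
second moment suffices. Consider the random-cluster model with $q\ge1$ on the
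periodic hypercubic lattice of side $\ell$ in $d\ge2$ dimensions. A configuration
of bond variables $b_e\in\{0,1\}$ has weight
$(e^K-1)^{\sum_eb_e}q^{\#{\rm clusters}}$. This is bond percolation for $q=1$, and
the Swendsen--Wang cluster ensemble of the Ising and Potts models for
$q=2,3,\dots$. Let $G(x)$ be the probability that $0$ and $x$ are connected, and put
\be
\chi_\ell=\sum_xG(x),\qquad u_n=\ln\chi_{2^n}.
\ee
For spin models $\chi_\ell=\ell^d\langle M^2\rangle_\ell$, with $M$ the
magnetization per site. Let $\theta_r$ be the probability that the center of the
box $[-r,r]^d$ with wired boundary is connected to the boundary ($\theta_0=1$).
This is the central magnetization when the boundary spins are fixed. We assume
that for some $0<\lambda<1$ and all large $r$ and $\ell$,
\be
\theta_r(K_c)\le r^{-\lambda},\qquad\chi_\ell(K_c)\ge\ell^{\lambda}.
\label{power}
\ee
The method does not use the value of $\lambda$.

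For the Ising model (\ref{power}) is known in every dimension $d\ge2$. The first
bound is in Ref.~\cite{DHN} for $d=2$, in Ref.~\cite{EGPS} for $d\ge4$, and in
the recent preprint \cite{PEI} for $d=3$. The second follows from the Simon--Lieb
inequality \cite{SL}. It implies that at $K_c$ the correlations between the center
and the boundary sites of a free box add up to at least one, whence
$\chi_\ell(K_c)\ge\ell/2-1$ by Griffiths' inequality.

{\bf Result 2.} {\it Assume (\ref{power}), put $c_0=\lambda^2/(15d^2)$, and let
$J\ni K_c$ have length at most $2^{-N^{2/3}}$. For all large $L$ with
$c_0\Omega_L>1$,
\be
|\hat K-K_c|\le\max\big(L^{-c_0\Omega_L},\,\varepsilon\big).
\label{res2}
\ee
If $\ln\chi$ is expandable, the systematic deviation is $O(L^{-p})$ for every $p$.}

For the Ising model the only unproved input is thus the expansion of
$\ln\langle M^2\rangle_\ell$ at the single coupling $K_c$. Neither scaling
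functions nor the exponent $\nu$ are assumed to exist.

The proof uses the following facts.

(a) For any function $f$ of the bonds,
$d\langle f\rangle/dK=(1-e^{-K})^{-1}\sum_e{\rm Cov}(f,b_e)$. Hence, for $f\ge0$
not identically zero and $K$ near $K_c$, $|d\ln\langle f\rangle/dK|$ is at most
$C$ times the number of edges.

(b) For increasing $f$ these covariances are nonnegative. Also, a given site of
the periodic lattice is connected to distance $i$ with probability at most
$\theta_i$, provided $2i+1<\ell$. Distances are in the maximum norm. These are the
FKG inequality and the comparison of boundary conditions \cite{GRIMMETT}.

(c) Let $f$ be the indicator of an increasing event, determined by an algorithm
that inspects edges one at a time. If $\rho_e$ is the probability that $e$ is
inspected, then ${\rm Var}f\le\sum_e\rho_e{\rm Cov}(f,b_e)$. This is the OSSS
inequality for monotonic measures, Theorem 1.1 of Duminil-Copin, Raoufi and
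Tassion \cite{DRT}.

(d) $\theta_r(K)\ge c(K-K_c)$ for all $r$ and all $K\ge K_c$ near $K_c$. This
follows from Theorem 1.2 of Ref.~\cite{DRT}, since $\theta_r$ is at least the
wired percolation probability.

Suppose that $\tau=|\hat K-K_c|>0$, and set
\[
s=\min(L,1/\tau)\ge2^{N^{2/3}},\qquad a=\lambda^2/(3d).
\]
We first show that, for large $L$,
\be
|\delta_N|\ge\tau s^a .
\label{sens}
\ee
This is clear if $|\delta_N|\ge1$, because $\tau s\le1$. Otherwise let $K$ be any
coupling between $K_c$ and $\hat K$. Since $\chi_L$ is monotone in $K$, we have
$\chi_L(K)\ge L^\lambda/e$. Let $r=\lfloor s^{\lambda/(2d)}\rfloor$, so that
$r\le L^{1/4}$ and $\tau r^d\le1$. By (a) and (\ref{power}),
\[
\theta_i(K)\le C(1+i)^{-\lambda}\qquad(0\le i\le r).
\]

Fix a site $x$ with $\|x\|>r$. Following Ref.~\cite{DRT}, choose
$j\in\{1,\dots,r\}$ and explore all clusters that meet the shell $\|z\|=j$. Every
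path from $0$ to $x$ meets this shell, so the exploration decides whether $0$ and
$x$ are connected. An edge is inspected only if one of its ends $z$ is connected
to the shell. By (b), this has probability at most
$\theta_{\min(r,\,|j-\|z\||)}$ for each end. As $j$ varies, each index $i<r$
occurs at most twice, so the average of $\rho_e$ over $j$ is at most
\[
2\Big(\frac2r\sum_{i<r}\theta_i+\theta_r\Big)\le Cr^{-\lambda}.
\]
Averaging (c) over $j$ and using (a) and (b), we obtain
$G(x)(1-G(x))\le Cr^{-\lambda}\,dG(x)/dK$. Moreover $G(x)\le\theta_r\le1/2$. For
the sites with $\|x\|\le r$ we use only $dG/dK\ge0$ and $G\le1$. Summing over $x$,
\be
\frac{d\chi_L}{dK}\ge cr^\lambda\big[\chi_L-(2r+1)^d\big]\ge s^a\chi_L .
\ee
The last step holds for large $L$ because
$(2r+1)^d\le3^dL^{\lambda/2}\le\chi_L/2$ and $r^\lambda\sim s^{3a/2}$.
Integration between $K_c$ and $\hat K$ gives (\ref{sens}).

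We now apply (\ref{key}) with $m=\lfloor\frac a{4d}\log_2s\rfloor$. Since
$N^{2/3}\le\log_2s\le N$, for large $L$ we have
\[
2k\le m,\qquad m+k\le2m\le N,\qquad 2^m\ge s^{a/(5d)}=s^{c_0},\qquad A\le s^{a/4}.
\]
By (a), $|\delta_n|\le C2^{nd}\tau\le Cs^{a/2}\tau$ for $n\le2m$. Therefore
\[
\tau s^a\le s^{a/4}\big(Cs^{a/2}\tau+s^{-c_0\Omega_L}+2\varepsilon\big).
\]
The first term on the right is eventually at most half of the left side, so
\[
\tau\le2s^{-3a/4}\big(s^{-c_0\Omega_L}+2\varepsilon\big)
\le\max\big(s^{-c_0\Omega_L},\varepsilon\big).
\]
If $\tau\le\varepsilon$ we are done. If not, $s=1/\tau$ would give
$\tau\le\tau^{c_0\Omega_L}$, which is impossible for $0<\tau<1$ and
$c_0\Omega_L>1$. Hence $s=L$, and (\ref{res2}) is proved.

The preliminary interval can again be found without exponents. Let $K_+$ be any
coupling at which $\theta_{L/4}$ equals $2^{-N^{3/4}}$ within a factor of two. For
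large $L$, (\ref{power}) and monotonicity give $K_+>K_c$, while (d) gives
$K_+-K_c\le C2^{-N^{3/4}}$. So $J=[K_+-2^{-N^{2/3}},K_+]$ contains $K_c$.

We test the method analytically on the 2D Ising model, where every hypothesis of
Result 1 can be verified. Take $u_n=\ell\kappa_\ell$, where $\kappa_\ell$ is the
inverse correlation length on a periodic strip of width $\ell=2^n$. In the
normalization $K_c=\ln(1+\sqrt2)$, the exact solution \cite{KAUFMAN} reads
\be
\kappa_\ell=\frac12\sum_{j=0}^{2\ell-1}(-1)^{j+1}\gamma_j,\qquad
\cosh\gamma_j=\cosh\gamma_0+1-\cos\frac{\pi j}\ell ,
\ee
with $\gamma_0=K+\ln\tanh(K/2)=2t+O(t^2)$ and $\gamma_j>0$ for $j\ge1$. Writing
$v_j=1/\sinh\gamma_j$, we have
\[
\partial\kappa_\ell/\partial\gamma_0=-\tfrac12
+\big(v_1-v_2+\cdots+v_{\ell-1}-\tfrac12v_\ell\big)\sinh\gamma_0 .
\]
The $v_j$ decrease for $j\le\ell$, and
$\sinh\gamma_1\ge2\sin(\pi/2\ell)\ge2/\ell$. The alternating sum therefore lies
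in $[0,\ell/2]$. Hence $du_n/dK=-\ell\,[1+O(\ell|t|)]$, which is (\ref{slope})
with $\nu=1$.

At $K_c$ we have $\gamma_j=g(\pi j/\ell)$, where
$g(\phi)=2\,{\rm arsinh}\sin(\phi/2)$ is analytic in a neighborhood of
$[0,2\pi]$. In particular $|g^{(i)}|\le C^i\,i!$ on this interval for $i\ge1$.
Also $\kappa_\ell=\frac12T_{2\ell}-T_\ell$, where
$T_\ell=\sum_{j<\ell}g(2\pi j/\ell)$ is a trapezoidal sum. Apply the
Euler--Maclaurin formula with $k$ correction terms to both sums. The integrals
cancel, and each remainder is at most $C(2\pi/\ell)^{2k+1}\max|g^{(2k+2)}|$. Thus
\be
\Big|u_n(K_c)-\sum_{i=0}^{k-1}a_i\ell^{-2i}\Big|\le(Ck/\ell)^{2k},
\qquad a_0=\frac\pi4,\quad a_1=\frac{\pi^3}{96},
\ee
with $C$ independent of $k$ and $\ell$. The ordinary crossing deviates by an
amount of order $L^{-3}$, as is well known \cite{DS}, and it supplies $J$ as
before. The filter $P_c=\prod_{i=0}^{k-1}(1-4^{-i}z)$ gives
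\[
|(P_cu(K_c))_n|\le2^k\big(Ck\,2^{k-n}\big)^{2k}\le2^{-nk/2}
\]
for $n\ge2k$ and large $k$. So $\Omega_L\ge k/2$, and for exact data and large $L$
Result 1 yields
\be
|\hat K-K_c|\le L^{-\frac13\sqrt{\log_2L}} .
\ee
The exact solution enters only in checking this rate. The estimator uses neither
self-duality nor the fact that the correction exponents are even integers.

These results are asymptotic. The constants are large, no simulation has been
performed, and we make no claim about the gain at presently accessible sizes.
For unsolved models such as the 3D Ising model, the expansion (\ref{expand})
remains a hypothesis, although it asks less than a full scaling form such as
(\ref{fss}). It is not expected to hold in the presence of a marginal operator,
as in the 4D Ising model. There (\ref{key}) and (\ref{res2}) remain valid, and
$\hat K\to K_c$ because $J$ shrinks, but we do not obtain convergence faster than
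every power.

\end{document}
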